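\documentclass{article}
\title{Torus Knots and the Congruence Subgroup Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{endnotes}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0em}%
{\baselineskip}{-0em}{\bfseries\normalsize}}
\makeatother

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bI}{{\mathbf I}}
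\newcommand{\bM}{{\mathbf M}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\gt}{{\mathfrak t}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gS}{{\mathfrak S}}
\newcommand{\gT}{{\mathfrak T}}

\begin{document}

\maketitle

\begin{abstract}
\noindent
By a theorem of Sommerh\"auser and Zhu, the modular group acts on the center of the Drinfel'd double of a semisimple Hopf algebra of exponent~$N$ with a kernel that is a congruence subgroup of level~$N$. We give a short proof of this theorem and of its variants for factorizable Hopf algebras. It rests on the symmetry of torus knots and on a single Galois conjugation.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}
A rational conformal field theory comes with a finite-dimensional representation of the modular group, and it was long conjectured that this representation factors over one of the finite groups~$\SL(2,\Z_N)$. After partial results by A.~Coste and T.~Gannon, an argument within conformal field theory was given by P.~Bantay.\endnote{\cite{CG}; \cite{Ban}.} The counterpart for Hopf algebras is the congruence subgroup theorem of Y.~Sommerh\"auser and Y.~Zhu: If $H$ is a semisimple Hopf algebra of exponent~$N$, then the elements of the modular group that act trivially on the center of the Drinfel'd double~$D(H)$ form a congruence subgroup of level~$N$. These authors obtained the same conclusion for the projective representation on the center of an arbitrary semisimple factorizable Hopf algebra, and for the linear representation that exists if the Drinfel'd element and its inverse have equal trace.\endnote{\cite{SZ}, Thm.~9.3, Thm.~9.4, Thm.~12.3.} Their results were extended to modular categories by S.-H.~Ng and P.~Schauenburg and by C.~Dong, X.~Lin, and S.-H.~Ng.\endnote{\cite{NS2}, Thm.~6.7, Thm.~6.8; \cite{DLN}, Thm.~II.}

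The original proof, on which the categorical one is modeled, has three stages. First, generalized Frobenius-Schur indicators are shown to be equivariant under the modular group. Second, they are shown to be invariant under the principal congruence subgroup~$\Gamma(N)$, with the help of a description of its orbits on~$\Z^2$ by generating relations. Third, since the indicators need not separate the elements of the center, the argument is applied to the double of the double and transferred back along a tensor product decomposition. The first stage has since been interpreted topologically by J.~Farnsteiner and C.~Schweigert, and Z.~Liu, S.~Ming, Y.~Wang, and J.~Wu have derived it from a partition function that they construct for three-manifolds with decorated surfaces.\endnote{\cite{FS}; \cite{LMWW}, Thm.~5.14.}

In the present article, we work with matrices instead of linear forms, and let the modular group act by conjugation. The entries of our matrices~$\bI_V(l,m)$ are traces of powers of a periodic braid, and only positive, relatively prime integers~$l$ and~$m$ occur. This shortens all three stages. Equivariance follows because a rotation of the three-sphere turns the $(l,m)$-torus knot into the $(m,l)$-torus knot. For this we need only the link invariant that N.~Reshetikhin and V.~G.~Turaev attach to every ribbon Hopf algebra, and no invariants of three-manifolds. The study of orbits is replaced by the comparison of the three lattice points $(l,m)$, $(1,m)$, and~$(1,1)$. The third stage is reduced to the remark that a matrix commuting with the fusion matrices and with the diagonal matrices is scalar, so that the second double is not needed at all.

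Several of the ingredients are known. Our traces are a form of the indicators of Sommerh\"auser and Zhu, whose connection with periodic braids has been studied by D.~Barter, C.~Jones, and H.~Tucker.\endnote{\cite{SZ}, Def.~8.1; \cite{NS2}, Def.~2.1; \cite{BJT}, Sec.~4. We will not use this identification.} The idea of applying a Galois automorphism to them is due to Sommerh\"auser and Zhu, and the linear form in Paragraph~\ref{Double} is a multiple of their indicator at the origin.\endnote{\cite{SZ}, proof of Thm.~8.4; Def.~8.1.} Roots of the full twist were used to compute invariants of torus knots by M.~Rosso and V.~Jones, and operators attached to torus knots, which the modular group permutes by conjugation, appear in Chern-Simons theory in the work of J.~M.~F.~Labastida, P.~M.~Llatas, and A.~V.~Ramallo.\endnote{\cite{RJ}; \cite{LLR}; see also \cite{BEM}, Sec.~2.} Our contribution is the way in which these ideas are combined. No result on indicators is assumed.

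Section~\ref{Sec:Action} recalls the action of the modular group. In Section~\ref{Sec:Ind}, we define the indicator matrices and prove their equivariance. Section~\ref{Sec:Cong} contains the projective congruence subgroup theorem and then, as Theorem~\ref{Double}, the main theorem on the Drinfel'd double. A last paragraph, on which nothing else depends, treats the remaining linear case by means of F.~R.~Beyl's computation of the Schur multiplier of~$\SL(2,\Z_N)$.

The base field~$K$ is algebraically closed of characteristic zero, and $\Q_n \subset K$ is the field generated by the $n$-th roots of unity. We write $\Z_n := \Z/n\Z$. Hopf algebras and modules are finite-dimensional, and $\Delta$, $\varepsilon$, and~$S$ stand for coproduct, counit, and antipode. The transpose of a matrix~$\bX$ is~$\bX^\top$. A statement is cited by the number of its paragraph.

\section{The action of the modular group} \label{Sec:Action}
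\subsection[Generators and congruence subgroups]{} \label{Gen}
In the modular group $\Gamma := \SL(2,\Z)$, consider the elements
$$\gs := \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix} \qquad
\gt := \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix} \qquad
\gl := \gs^{-1} \gt^{-1} \gs = \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}$$
The first two generate~$\Gamma$, and since $\gs = \gt^{-1} \gl \gt^{-1}$, so do the last two. We write~$\Gamma(N)$ for the kernel of the reduction map $\Gamma \rightarrow \SL(2,\Z_N)$. A subgroup of~$\Gamma$ is a congruence subgroup of level~$N$ if $N$ is the least positive integer for which it contains~$\Gamma(N)$.

\subsection[Factorizable Hopf algebras]{} \label{Fact}
Let $A$ be a semisimple Hopf algebra with R-matrix $R = \sum_p x_p \ot y_p$. We put $R' := \sum_p y_p \ot x_p$ and $Q := R'R$, and assume that~$A$ is factorizable, i.e., that the map $\varphi \mapsto (\varphi \ot \id)(Q)$ from~$A^*$ to~$A$ is bijective. The Drinfel'd double of a semisimple Hopf algebra is an example. Let $V_1 = K, V_2, \ldots, V_k$ be the simple $A$-modules, with dimensions~$n_i$, characters~$\chi_i$, and centrally primitive idempotents~$e_i$, and define~$i^*$ by $V_{i^*} \cong V_i^*$. We use the following standard facts:\endnote{\cite{LR1}; \cite{LR2}; \cite{Dri}, Prop.~3.3; \cite{EG1}, Sec.~1; \cite{Sch}, Sec.~2 and Sec.~3. For the finiteness of the order, see \cite{EG2}, Thm.~4.3, or \cite{BK}, Thm.~3.1.19.}
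\begin{enumerate}
\item
The antipode is an involution. The regular character $\chi_R = \sum_i n_i \chi_i$ spans the space of integrals in~$A^*$ and satisfies $\chi_R \circ S = \chi_R$.

\item
The Drinfel'd element $u := \sum_p S(y_p) x_p$ is central and has finite order. Its inverse $v := u^{-1}$ is a ribbon element:
$$\Delta(v) = Q \, (v \ot v) \qquad S(v) = v \qquad \varepsilon(v) = 1$$

\item
The Verlinde matrix~$\bS$, with entries $s_{ij} := (\chi_i \ot \chi_j)(Q)$, is symmetric and invertible. The element $(\chi_i \ot \id)(Q)$ is central, and hence acts on~$V_j$ as the scalar~$s_{ij}/n_j$. For every~$i$, the assignment $\chi_j \mapsto s_{ij}/n_i$ defines an algebra homomorphism from the character ring to~$K$.
\end{enumerate}
From now on, $N$ denotes the order of~$u$. For $A = D(H)$, this is the exponent of~$H$, and in general it is the exponent of~$A$.\endnote{\cite{EG2}, Thm.~2.5; \cite{NS1}, Thm.~5.5 and Thm.~7.7. These identifications serve only to name the level and do not enter the proofs.}

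We write~$\theta_V$ for the scalar by which~$v$ acts on a simple module~$V$, and abbreviate $\theta_i := \theta_{V_i}$. These scalars are $N$-th roots of unity with $\theta_1 = 1$ and $\theta_{i^*} = \theta_i$. The diagonal matrix $\bT := (\theta_i \delta_{ij})$ therefore commutes with the permutation matrix $\bC := (\delta_{i^*j})$.

\subsection[The action on the center]{} \label{Action}
For a nonzero integral $\rho = \kappa \chi_R$, define endomorphisms of the center~$Z(A)$ by
$$\gS(z) := (\rho \ot S)((z \ot 1) Q) \qquad \qquad \gT(z) := vz$$
The action under discussion is the projective representation of~$\Gamma$ given by $\gs \mapsto \gS$ and $\gt \mapsto \gT$. If $\chi_R(u) = \chi_R(u^{-1})$, one normalizes~$\rho$ by $\rho(u) = 1$, and the same assignment then defines a linear representation.\endnote{\cite{LM}, Thm.~1.1; \cite{Ker}, Sec.~2; \cite{Tur}, Sec.~II.3.9; \cite{BK}, Sec.~3.1.}

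We express this action in the basis $f_j := e_j/n_j$. Because $\chi_i(f_j) = \delta_{ij}$ and $\chi_R(f_j a) = \chi_j(a)$ for $a \in A$, the coefficient of~$f_i$ in~$\gS(f_j)$ is
$$\chi_i(\gS(f_j)) = \kappa \, (\chi_j \ot \chi_{i^*})(Q) = \kappa s_{i^*j}$$
So $\gs$ is represented by~$\kappa \bC \bS$, $\gt$ by~$\bT$, and~$\gl$ by
$$\bL := (\bC \bS)^{-1} \bT^{-1} (\bC \bS) = \bS^{-1} \bT^{-1} \bS$$
Note that $\bT^N$ and~$\bL^N$ are the unit matrix. If $g \in \Gamma$ is represented by the matrix~$\bM$, we set
$$g.\bX := \bM \bX \bM^{-1}$$
As scalar factors cancel, this is an action of~$\Gamma$ on the space of $k \times k$-matrices in the ordinary sense.

\subsection[Fusion matrices]{} \label{Fusion}
The fusion matrix~$\bF_V$ of a simple module~$V$ has the entries
$$(\bF_V)_{ij} := \dim \Hom_A(V_i, V_j \ot V)$$
\begin{lemma}
A matrix that commutes with~$\bF_V$ and~$\gs.\bF_V$ for all simple modules~$V$ is scalar.
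\end{lemma}
\begin{proof}
Applying the $i$-th algebra homomorphism from Paragraph~\ref{Fact} to the equation $\sum_h (\bF_{V_p})_{hj} \chi_h = \chi_j \chi_p$ gives $(\bS \bF_{V_p})_{ij} = \frac{s_{ip}}{n_i} s_{ij}$. So $\bS \bF_{V_p} \bS^{-1}$ is diagonal with entries~$s_{ip}/n_i$. Since~$\bS$ is invertible, these $k$ matrices span the space of all diagonal matrices, and so do their conjugates~$\gs.\bF_{V_p}$ under~$\bC$. The given matrix is therefore diagonal. Its $p$-th diagonal entry equals the first one, because it commutes with~$\bF_{V_p}$ and $(\bF_{V_p})_{p1} = 1$.
\end{proof}

\section{Indicator matrices} \label{Sec:Ind}
\subsection[Braids and links]{} \label{Links}
The R-matrix defines the braiding $c_{X,Y}(x \ot y) := \sum_p y_p.y \ot x_p.x$ of two modules, and $c_{Y,X} \circ c_{X,Y}$ is the action of~$Q$. Suppose that the strands of a braid are colored with simple modules in such a way that the same sequence $X_1, \ldots, X_r$ appears at both ends. By assigning the braiding to each positive crossing, we obtain an $A$-linear action of the braid on $X := X_1 \ot \cdots \ot X_r$. From the formula for~$\Delta(v)$, it follows by induction on~$r$ that the full twist acts as
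$$x \mapsto (\theta_{X_1} \cdots \theta_{X_r})^{-1} \, v.x$$

We describe the framing of a knot in the three-sphere by an integer, its self-linking number. For our ribbon element, the quantum trace is the usual trace. The theorem of Reshetikhin and Turaev\endnote{\cite{RT}; \cite{Tur}, Thm.~I.2.5, Sec.~I.2.7, Sec.~XI.3.} therefore provides a $K$-valued isotopy invariant of oriented framed links in the three-sphere, colored with simple modules, that has the following two properties:
\begin{enumerate}
\item
If each component of the closure of a colored braid is framed by the signed number of its self-crossings, the invariant is the trace of the action of the braid on~$X$.

\item
If the framing of a component with color~$V$ is increased by~$1$, the invariant is multiplied by~$\theta_V$.
\end{enumerate}

\subsection[Indicator matrices]{} \label{Ind}
For $m \geq 1$, mark the center of a disk and the $m$ vertices of a regular polygon around it. The counterclockwise rotation through the angle~$2\pi/m$ traces out a braid~$\gamma_m$ with one central strand, which we list first, and $m$ outer strands. (Up to conjugation, it is the word $\sigma_1^2 \sigma_2 \cdots \sigma_m$ in Artin's generators.) Its $m$-th power is the full twist, in which any two strands cross twice positively. The signed number of crossings of~$\gamma_m$ among the outer strands is consequently $m(m-1)/m = m-1$.

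Fix a simple module~$V$. We color the central strand with~$V_j$ and the outer strands with~$V$, and denote by~$\beta$ the action of~$\gamma_m$ on~$V_j \ot V^{\ot m}$, multiplied by~$\theta_V$. The formula for the full twist yields $\beta^m(x) = \theta_j^{-1} v.x$. If $\beta_{ij}$ is the endomorphism $f \mapsto \beta \circ f$ of $\Hom_A(V_i, V_j \ot V^{\ot m})$, we therefore have
\begin{equation} \label{Power}
\beta_{ij}^m = \frac{\theta_i}{\theta_j} \id
\end{equation}
\begin{defn}
For relatively prime positive integers~$l$ and~$m$, the indicator matrix~$\bI_V(l,m)$ is the $k \times k$-matrix with the entries
$$\bI_V(l,m)_{ij} := \tr(\beta_{ij}^l)$$
\end{defn}
Equation~(\ref{Power}) shows at once that
\begin{equation} \label{Twist}
\bI_V(1,1) = \bT \bF_V \bT^{-1} \qquad \qquad
\bI_V(l+m,m) = \bT \, \bI_V(l,m) \, \bT^{-1}
\end{equation}

\subsection[Reciprocity]{} \label{Recip}
Although $l$ and~$m$ play different roles in this definition, they can be interchanged:
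\begin{prop}
$\bS \, \bI_V(l,m) = \bI_V(m,l)^\top \, \bS$
\end{prop}
\begin{proof}
(1) In the sphere $\{(z,w) \in {\mathbb C}^2 \mid |z|^2 + |w|^2 = 2\}$, consider the two circles and the torus knot
$$\mathcal{O}_1 \colon \tau \mapsto (\sqrt{2}\,\tau, 0) \qquad
\mathcal{O}_2 \colon \tau \mapsto (0, \sqrt{2}\,\tau) \qquad
\mathcal{K}_{l,m} \colon \tau \mapsto (\tau^l, \tau^m)$$
where~$\tau$ runs counterclockwise through the unit circle. We give them the framings $0$, $0$, and~$lm$ and the colors $V_i$, $V_j$, and~$V$, in this order, and denote the invariant of the resulting link by~$J_{ij}(l,m)$.

The map $(z,w) \mapsto (w,z)$ belongs to the connected group~$\mathrm{U}(2)$, so it is isotopic to the identity and preserves self-linking numbers. It interchanges the oriented circles~$\mathcal{O}_1$ and~$\mathcal{O}_2$ and takes~$\mathcal{K}_{l,m}$ to~$\mathcal{K}_{m,l}$. Hence
$$J_{ij}(l,m) = J_{ji}(m,l)$$
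As $\bS$ is symmetric, it suffices to show that $J_{ij}(l,m) = (\bS \, \bI_V(l,m))_{ij}$.

(2) The complement of~$\mathcal{O}_1$ is fibered by the open disks $w/|w| = \omega$, each of which has the coordinate~$z$ and the oriented boundary~$\mathcal{O}_1$. Such a disk meets~$\mathcal{O}_2$ in its center and~$\mathcal{K}_{l,m}$ in the points $z = \tau^l$ with $\tau^m = \omega$. Since~$l$ and~$m$ are relatively prime, these points form a regular $m$-gon, and when~$\omega$ runs once through the unit circle, this polygon rotates through the angle~$2\pi l/m$. In other words, $\mathcal{O}_2 \cup \mathcal{K}_{l,m}$ is the closure of~$\gamma_m^l$, and $\mathcal{O}_1$ is the axis of this closed braid.

(3) To adjoin the axis to a closed braid means to adjoin a strand that runs once, positively, around all the others. With $X := V_j \ot V^{\ot m}$, this additional loop acts on~$V_i \ot X$ as $c_{X,V_i} \circ c_{V_i,X}$, that is, as~$Q$. In the closure of the enlarged braid, the two circles have no self-crossings, whereas the signed number of self-crossings of the knot is~$l(m-1)$. Raising its framing to~$lm$ contributes the factor~$\theta_V^l$, which is exactly the factor built into~$\beta^l$. By Paragraph~\ref{Links}, we get
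$$J_{ij}(l,m) = \tr_{V_i \ot X}\bigl(Q \circ (\id \ot \beta^l)\bigr)
= \tr_X\bigl((\chi_i \ot \id)(Q) \circ \beta^l\bigr)$$
Now decompose $X \cong \bigoplus_h \Hom_A(V_h,X) \ot V_h$. On the $h$-th summand, $\beta$ acts as~$\beta_{hj} \ot \id$ and $(\chi_i \ot \id)(Q)$ acts as~$s_{ih}/n_h$. It follows that
$$J_{ij}(l,m) = \sum_{h=1}^k s_{ih} \tr(\beta_{hj}^l) = (\bS \, \bI_V(l,m))_{ij}$$
as required.
\end{proof}

\subsection[Equivariance]{} \label{Equiv}
We regard~$(l,m)$ as a column vector, so that $\gt.(l,m) = (l+m,m)$ and $\gl.(l,m) = (l,l+m)$. Both maps preserve the set of pairs of relatively prime positive integers.
\begin{corollary}
If $g$ is a product of nonnegative powers of~$\gt$ and~$\gl$, then
$$\bI_V(g.(l,m)) = g.\bI_V(l,m)$$
\end{corollary}
\begin{proof}
It is enough to treat the two generators. For~$\gt$, this is the second formula in~(\ref{Twist}). For~$\gl$, we apply Proposition~\ref{Recip}, then this formula, and then the proposition again:
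\begin{align*}
\bI_V(l,l+m) &= \bS^{-1} \, \bI_V(m+l,l)^\top \, \bS
= \bS^{-1} \bT^{-1} \, \bI_V(m,l)^\top \, \bT \bS \\
&= \bS^{-1} \bT^{-1} \bS \, \bI_V(l,m) \, \bS^{-1} \bT \bS
= \bL \, \bI_V(l,m) \, \bL^{-1} \qedhere
\end{align*}
\end{proof}

\section{The congruence subgroup theorem} \label{Sec:Cong}
\subsection[The Galois conjugation]{} \label{Galois}
The arithmetic part of the argument is the following observation:
\begin{lemma}
If $l$ and~$m$ are relatively prime positive integers with $l \equiv m \equiv 1 \pmod{N}$, then $\bI_V(l,m) = \bI_V(1,1)$.
\end{lemma}
\begin{proof}
Since $\bL^{m-1}$ is the unit matrix, Corollary~\ref{Equiv} gives
$$\bI_V(1,m) = \gl^{m-1}.\bI_V(1,1) = \bI_V(1,1)$$
and by~(\ref{Twist}) the entries of this matrix lie in~$\Q_N$. Because~$l$ is relatively prime to~$mN$, there is an automorphism~$\sigma$ of~$\Q_{mN}$ that raises every $mN$-th root of unity to its $l$-th power. By~(\ref{Power}), the eigenvalues of~$\beta_{ij}$ are such roots of unity, so that $\tr(\beta_{ij}^l) = \sigma(\tr(\beta_{ij}))$. But $\sigma$ fixes~$\Q_N$ pointwise, as $l \equiv 1 \pmod{N}$. Applying it entrywise, we find
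$\bI_V(l,m) = \sigma(\bI_V(1,m)) = \bI_V(1,1)$.
\end{proof}

\subsection[The projective congruence subgroup theorem]{} \label{Proj}
We can now treat an arbitrary semisimple factorizable Hopf algebra~$A$:
\begin{thm}
The elements of~$\Gamma$ that act on~$Z(A)$ by scalars form a congruence subgroup of level~$N$.
\end{thm}
\begin{proof}
Write $g \in \Gamma(N)$ as a word in~$\gt^{\pm 1}$ and~$\gl^{\pm 1}$, and replace each~$\gt^{-1}$ by~$\gt^{N-1}$ and each~$\gl^{-1}$ by~$\gl^{N-1}$. This changes neither the residue class modulo~$N$ nor the projective action, and the new element~$g'$ is a product of nonnegative powers. The pair $(l,m) := g'.(1,1)$ therefore satisfies the hypothesis of Lemma~\ref{Galois}, and with Corollary~\ref{Equiv} we get
$$g.\bI_V(1,1) = g'.\bI_V(1,1) = \bI_V(l,m) = \bI_V(1,1)$$
Thus $\bI_V(1,1) = \gt.\bF_V$ is fixed by~$\Gamma(N)$ for every simple module~$V$. As $\Gamma(N)$ is normal, the set of its fixed points is stable under~$\Gamma$, and so contains~$\bF_V$ and~$\gs.\bF_V$. By Lemma~\ref{Fusion}, every element of~$\Gamma(N)$ is represented by a scalar matrix.

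Conversely, if~$\Gamma(N')$ acts by scalars, then~$\bT^{N'}$ is scalar. Since $\theta_1 = 1$, this means that $v^{N'} = 1$, so that $N$ divides~$N'$.
\end{proof}

\subsection[The case of the Drinfel'd double]{} \label{Double}
Now let~$H$ be a semisimple Hopf algebra of exponent~$N$, and let $A = D(H)$. We view~$H^*$ and~$H$ as subalgebras of~$A$, so that~$A$ is spanned by the products~$\varphi h$ with $\varphi \in H^*$ and $h \in H$. In terms of a basis~$(b_p)$ of~$H$ and its dual basis~$(b_p^*)$, we have
$$R = \sum_p b_p \ot b_p^* \qquad
Q = \sum_{p,q} b_q^* b_p \ot b_q b_p^* \qquad
u = \sum_p S(b_p^*) b_p$$
Let $\Lambda \in H$ and $\lambda \in H^*$ be the integrals with $\varepsilon(\Lambda) = \lambda(\Lambda) = 1$. They are two-sided, and $S(\Lambda) = \Lambda$. The formula $\rho(\varphi h) := \varphi(\Lambda) \lambda(h)$ defines an integral on~$A$ with $\rho(u) = \rho(u^{-1}) = 1$, so it is this integral that yields the linear representation in Paragraph~\ref{Action}. We arrive at the main theorem:
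\begin{thm}
The elements of~$\Gamma$ that act as the identity on the center of~$D(H)$ form a congruence subgroup of level~$N$.
\end{thm}
\begin{proof}
We claim that the linear form $\eta(z) := \rho(z\Lambda)$ on~$Z(A)$ is invariant under~$\Gamma$. We have $u\Lambda = \sum_p \varepsilon(b_p) S(b_p^*) \Lambda = \Lambda$, and therefore $\eta \circ \gT = \eta$. Being a multiple of~$\chi_R$, the integral~$\rho$ is a trace and is invariant under the antipode. This gives
$$\rho(S(b_q b_p^*) \Lambda) = \rho(\Lambda b_q b_p^*)
= \varepsilon(b_q) \, \rho(b_p^* \Lambda) = \varepsilon(b_q) \, b_p^*(\Lambda)$$
and hence
$$\eta(\gS(z)) = \sum_{p,q} \rho(z b_q^* b_p) \, \varepsilon(b_q) \, b_p^*(\Lambda)
= \rho(z\Lambda) = \eta(z)$$
which proves the claim.

By Theorem~\ref{Proj}, an element of~$\Gamma(N)$ acts by a scalar. As it preserves~$\eta$ and $\eta(1) = 1$, this scalar is~$1$. By the same theorem, no group~$\Gamma(N')$ with $N' < N$ acts trivially.
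\end{proof}

\subsection[The general linear case]{} \label{Linear}
If $A$ is not a double, the invariant form can be replaced by group theory. As in the work of Dong, Lin, and Ng, we use Beyl's theorem that the Schur multiplier $H_2(\SL(2,\Z_N),\Z)$ has order~$2$ if $4$ divides~$N$ and is trivial otherwise.\endnote{\cite{Beyl}, Thm.~3.9. The lemma that follows is a variant of the lifting argument in \cite{DLN}, Sec.~2.} We also use the familiar facts that the abelianization~$\Gamma^{\mathrm{ab}}$ is cyclic of order~$12$ with generator~$\gt$, and that the abelianization of~$\SL(2,\Z_N)$ has order~$\gcd(N,12)$.\endnote{Compare \cite{Beyl}, Lem.~1.13. The second fact holds because $\gt^N \in \Gamma(N)$ and the characters of~$\Gamma$ of order $d = 2, 3, 4$ factor over~$\SL(2,\Z_d)$.}
\begin{lemma}
The group $E := \Gamma(N)/[\Gamma,\Gamma(N)]$ is generated by the class of~$\gt^N$.
\end{lemma}
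\begin{proof}
For $G := \SL(2,\Z_N) \cong \Gamma/\Gamma(N)$, we have the exact sequence\endnote{\cite{Bro}, Cor.~VII.6.4.}
$$H_2(G,\Z) \rightarrow E \rightarrow \Gamma^{\mathrm{ab}} \rightarrow G^{\mathrm{ab}} \rightarrow 0$$
The image of~$E$ in~$\Gamma^{\mathrm{ab}}$ has index~$\gcd(N,12)$ and is therefore generated by~$\gt^N$. If $4$ does not divide~$N$, then $E$ embeds into~$\Gamma^{\mathrm{ab}}$, and we are done. Otherwise, the kernel of $E \rightarrow \Gamma^{\mathrm{ab}}$ has order at most~$2$ and contains the class of~$\gt^{3N}$, so that it suffices to see that this class is nontrivial. Since~$N$ is even,
$$\Gamma(N) \rightarrow \Z_2, \quad
\begin{pmatrix} 1+aN & bN \\ cN & 1+dN \end{pmatrix} \mapsto a+b+c$$
is a homomorphism, and the determinant condition forces $a \equiv d \pmod{2}$. Conjugation by~$\gs$ or~$\gt$ turns $a+b+c$ into $d-b-c$ or $d+b+c$, respectively. The homomorphism consequently factors over~$E$, and it maps~$\gt^{3N}$ to~$1$.
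\end{proof}

\begin{thm}
If $\chi_R(u) = \chi_R(u^{-1})$, the elements of~$\Gamma$ that act as the identity on~$Z(A)$ form a congruence subgroup of level~$N$.
\end{thm}
\begin{proof}
By Theorem~\ref{Proj}, $\Gamma(N)$ acts by scalars, so $[\Gamma,\Gamma(N)]$ acts trivially. Since $\gt^N$ also acts trivially, the lemma shows that all of~$\Gamma(N)$ does. Again by Theorem~\ref{Proj}, the level cannot be smaller than~$N$.
\end{proof}

\addcontentsline{toc}{section}{Notes}
\theendnotes

\end{document}
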